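\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ldens}{\operatorname{\underline{dens}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dig}{dig}

\title{Recurrence and frequent hypercyclicity of backward shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardeccia and Muro proved that a backward shift on a Fr\'echet sequence space with unconditional basis is frequently recurrent as soon as it has one nonzero frequently recurrent vector. We extend this zero-one law to every Furstenberg family containing the sets $d\N$, and we obtain a dense invariant algebra of recurrent vectors.

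We then show that frequent hypercyclicity cannot be added to the conclusion. There is a frequently recurrent weighted shift on $c_0$ which is not frequently hypercyclic, and an invertible one on $c_0(\Z)$ whose inverse has no nonzero frequently recurrent vector. Finally, an invertible weighted shift on $c_0(\Z)$ is frequently hypercyclic exactly when its product with its inverse is frequently recurrent. In particular, the inverse is then frequently hypercyclic.
\end{abstract}

\maketitle

\section*{Introduction}

An operator on a Fr\'echet space is hypercyclic when one of its orbits is dense. It is frequently hypercyclic, in the sense of Bayart and Grivaux \cite{BG06}, when some orbit enters each nonempty open set along a set of times of positive lower density. Weighted shifts are the usual testing ground for these notions. On $\ell_p$, frequent hypercyclicity of a shift is equivalent to chaos \cite{BR15}, whereas on $c_0$ it depends on delicate properties of difference sets \cite{BG07,BR15,BoGE18,GE19}.

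Recurrence only asks an orbit to come back to its starting point. Its linear theory was developed in \cite{CMP14}, and frequent recurrence, where the returns have positive lower density, was studied in \cite{BGLP22}. For shifts, one good orbit often determines the behaviour of the operator. Chan and Seceleanu \cite{CS12} showed that a weighted shift on $\ell_p$ is hypercyclic if some orbit has a nonzero limit point; see \cite{BCGM} for more general spaces.

The corresponding law for frequent recurrence is the main theorem of Cardeccia and Muro \cite{CM}. If the basis is unconditional, a single nonzero frequently recurrent vector produces a dense subspace of them, whose nonzero elements are cyclic. Their proof pastes finite blocks along sets with a special arithmetic structure, the recurrent arithmetic thickenings. They observe that it works for finitely invariant families satisfying a separation lemma, and that upper and block families admit simpler proofs. They leave open whether the shift must be frequently hypercyclic, a problem that goes back to \cite{BGLP22}.

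In this article we strengthen their law and solve that problem. Our first result needs neither finite invariance nor a separation lemma.

\begin{theorem}\label{thm:main}
Let $X$ be a Fr\'echet sequence space over $\N_0$ or $\Z$ with unconditional basis $(e_n)$, on which the backward shift $B$ is continuous. Let $\F$ be a Furstenberg family such that $d\N\in\F$ for all $d\ge1$. The following are equivalent:
\begin{enumerate}
\item $B$ has a nonzero $\F$-recurrent vector.
\item $B$ is $\F$-recurrent.
\item There is a dense $B$-invariant subspace $\A$, closed under coordinatewise products, such that for every $r\ge1$ all vectors of $\A^r$ are $\F$-recurrent for $B\times\dots\times B$.
\item There is a dense subspace whose nonzero vectors are $\F$-recurrent and cyclic.
\item For some nonempty set $A$, the series $\sum_{n\in A}e_n$ converges to an $\F$-recurrent vector.
\end{enumerate}
If the vector $x$ in $(1)$ is not periodic, then the assumption $d\N\in\F$ is unnecessary, and all the vectors $y$ in $(3)$--$(5)$ can be chosen so that $B^{m_k}y\to y$ whenever $B^{m_k}x\to x$.
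\end{theorem}

For sets of positive lower density, the equivalence of (1), (2), (4) and (5) is contained in \cite{CM}. The generality of $\F$, the algebra and the preservation of return times come from a different proof. We obtain the new vectors as images of $x$ under nonlinear maps that commute with the shift.

Our second result says that frequent hypercyclicity cannot be added to this list. Write $\mathfrak B_1$ for the set of vectors all of whose coordinates have modulus less than $1$. In \cite[Section 4]{CM} the problem is divided in two. Question 1 asks whether frequent hypercyclicity for $\mathfrak B_1$ implies frequent hypercyclicity, and Question 2 asks whether frequent recurrence implies frequent hypercyclicity for $\mathfrak B_1$. Both answers are negative.

\begin{theorem}\label{thm:examples}
Each of the following holds for a suitable positive sequence $v$ with $v_t/v_{t+1}\in\{\frac12,1,2\}$ for all $t$.
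\begin{enumerate}
\item On $c_0(\N_0,v)$, $B$ is frequently recurrent and frequently hypercyclic for $\mathfrak B_1$, but it is not frequently hypercyclic.
\item On $c_0(\N_0,v)$, $B$ is frequently recurrent, but it is not frequently hypercyclic for $\mathfrak B_1$.
\item On $c_0(\Z,v)$, $B$ is invertible and frequently recurrent, but $B^{-1}$ has no nonzero frequently recurrent vector.
\end{enumerate}
\end{theorem}

An upper frequently recurrent operator with a dense set of orbits converging to zero is upper frequently hypercyclic \cite[Theorem 2.12]{BGLP22}. By (1), the analogue for lower density, asked in \cite[Question 2.13]{BGLP22}, is false. Part (3) answers \cite[Question 2.14]{BGLP22} for frequent recurrence; for adjoint operators on separable dual Banach spaces the answer is positive \cite[Corollary 6.4]{GL23}.

The last result identifies what frequent recurrence lacks in the invertible case.

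\begin{theorem}\label{thm:inverse}
Suppose that $B$ is an invertible operator on $c_0(\Z,v)$. The following are equivalent:
\begin{enumerate}
\item $B$ is frequently hypercyclic.
\item $B^{-1}$ is frequently hypercyclic.
\item $B\times B^{-1}$ is frequently recurrent.
\item $B\times B^{-1}$ is frequently hypercyclic.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) settles a question raised by Bayart and Ruzsa \cite[p.~707]{BR15} and taken up by Grosse-Erdmann \cite{GE19}, who proved its analogue for upper frequent hypercyclicity. For general operators this equivalence fails \cite{Men22}.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation. Theorem \ref{thm:main} is proved in Section \ref{sec:law}, for unilateral and bilateral shifts at once. In Section \ref{sec:examples} we construct the weights and prove parts (1) and (2) of Theorem \ref{thm:examples}. Section \ref{sec:bilateral} contains part (3) and Theorem \ref{thm:inverse}. We close with some remarks.

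\section{Preliminaries and notation}\label{sec:prelim}

Let $\K$ be $\mathbb R$ or $\mathbb C$, let $\N=\{1,2,\dots\}$, and let $\I$ be $\N_0$ or $\Z$. A Fr\'echet sequence space is a Fr\'echet space $X\subseteq\K^\I$ with continuous coordinate functionals. We always suppose that the unit sequences $(e_n)_{n\in\I}$ form an unconditional basis and that the shift $(Bx)_n=x_{n+1}$ is continuous on $X$. Moduli, products and inequalities of sequences are taken coordinatewise, and $\one_A$ is the indicator sequence of $A$.

By unconditionality, replacing each defining seminorm $\|x\|_p$ by $\sup_{|a|\le1}\|ax\|_p$ does not change the topology. Hence the topology is given by an $F$-norm such that
\begin{equation}\label{eq:solid}
x\in X,\quad |y|\le|x|\quad\Longrightarrow\quad y\in X,\quad \|y\|\le\|x\|.
\end{equation}

For a positive sequence $v$, the space $c_0(\I,v)$ consists of the $x$ with $v_tx_t\to0$ as $|t|\to\infty$, normed by $\|x\|=\sup_tv_t|x_t|$. The map $x\mapsto(v_tx_t)_t$ conjugates $B$ on this space to the weighted shift on $c_0(\I)$ with weights $v_{t-1}/v_t$. Thus Theorems \ref{thm:examples} and \ref{thm:inverse} are statements about weighted shifts on $c_0$.

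A \emph{Furstenberg family} $\F$ is a collection of nonempty subsets of $\N$ that is closed under supersets. For an operator $T$ put $N_T(x,U)=\{n\in\N:T^nx\in U\}$. The vector $x$ is \emph{$\F$-recurrent} if $N_T(x,U)\in\F$ for each neighbourhood $U$ of $x$, and $T$ is $\F$-recurrent if such vectors are dense. Frequent recurrence corresponds to the sets $A$ with
\[
\ldens(A):=\liminf_{N\to\infty}\frac{\#(A\cap[0,N))}{N}>0 .
\]
Following \cite{GE19}, $x$ is \emph{frequently hypercyclic for} $Y\subseteq X$ if $\ldens(N_T(x,U))>0$ for each open set $U$ meeting $Y$. When such an $x$ exists we say the same of $T$. The case $Y=X$ is frequent hypercyclicity.

A \emph{return sequence} of $x$ is a sequence $(m_k)$ in $\N$ with $B^{m_k}x\to x$. Every $\F$-recurrent vector has one. If $x$ is not periodic, all its return sequences tend to infinity.

\subsection{Two auxiliary lemmas}
The first one is a form of dominated convergence.

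\begin{lemma}\label{lem:dom}
Suppose that $z^k\to z$ in $X$, that $|y^k|\le|z^k|$, and that $y^k\to y$ coordinatewise. Then $y^k\to y$ in $X$.
\end{lemma}

\begin{proof}
We have $|y|\le|z|$, so $y\in X$. Let $Q_N$ be the projection onto the coordinates $|n|>N$. By \eqref{eq:solid},
\[
\|Q_N(y^k-y)\|\le\|Q_Nz^k\|+\|Q_Nz\|\le\|z^k-z\|+2\|Q_Nz\|.
\]
The finitely many remaining coordinates converge. So $\limsup_k\|y^k-y\|\le2\|Q_Nz\|$, which tends to $0$ as $N\to\infty$.
\end{proof}

The second is due to Martin, Menet and Puig \cite{MMP22}. We state it in the form used in \cite{CM}, and we need it only in Section \ref{sec:bilateral}.

\begin{lemma}\label{lem:sep}
Given sets $A_p'\subseteq\N$ of positive lower density and integers $k_p\ge1$, there are pairwise disjoint sets $A_p\subseteq A_p'$ of positive lower density such that $|n-m|>k_p+k_q$ for all distinct $n\in A_p$ and $m\in A_q$.
\end{lemma}

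\section{The zero-one law for arbitrary families}\label{sec:law}

\subsection{The algebra of a recurrent vector}

\begin{definition}
For $x\in X$, let $\A(x)$ be the set of bounded sequences $y\in X$ such that $B^{m_k}y\to y$ for every return sequence $(m_k)$ of $x$.
\end{definition}

\begin{lemma}\label{lem:alg}
Let $x\in X$.
\begin{enumerate}
\item[(a)] $\A(x)$ is a $B$-invariant subspace, closed under products.
\item[(b)] Let $y$ be bounded, with $|y|\le C|x|$ for some $C>0$. If $y_{n+m_k}\to y_n$ for every $n\in\I$ and every return sequence $(m_k)$ of $x$, then $y\in\A(x)$.
\item[(c)] If $x$ is $\F$-recurrent, then every vector of $\A(x)^r$ is $\F$-recurrent for $B\times\dots\times B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) only the product needs an argument. If $y,y'\in\A(x)$, then $B^{m_k}(yy')\to yy'$ coordinatewise and $|B^{m_k}(yy')|\le\|y'\|_\infty|B^{m_k}y|$, so Lemma \ref{lem:dom} applies. The same lemma gives (b), since $|B^{m_k}y|\le C|B^{m_k}x|$.

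For (c), let $V_i$ be a neighbourhood of $y^i\in\A(x)$, $1\le i\le r$. Some neighbourhood $U$ of $x$ satisfies $N_B(x,U)\subseteq\bigcap_iN_B(y^i,V_i)$. Otherwise we could choose $m_k$ outside this intersection with $\|B^{m_k}x-x\|<1/k$, contrary to the definition of $\A(x)$.
\end{proof}

\begin{proposition}\label{prop:dense}
Suppose that $x$ has a return sequence and is not periodic. Then $\A(x)$ is dense, it contains $\one_A$ for some nonempty set $A$, and it contains a dense subspace whose nonzero vectors are cyclic.
\end{proposition}

\begin{proof}
Choose $\delta>0$, different from every $|x_n|$, such that $A=\{n:|x_n|>\delta\}$ is nonempty. Lemma \ref{lem:alg}(b) shows that $\one_A\in\A(x)$. Fix a return sequence $(m_k)$ of $x$. If $R\in A$, then $R+m_k\in A$ for large $k$, so $A$ is unbounded above. Consequently a closed $B$-invariant subspace containing all $e_R$, $R\in A$, is equal to $X$. Moreover $|e_{R+m_k}|\le|x|/\delta$ for large $k$, and $|B^{m_k}e_R|\le|B^{m_k}x|/\delta$. Hence Lemma \ref{lem:dom} gives
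\begin{equation}\label{eq:crit}
e_{R+m_k}\to0\quad\text{and}\quad B^{m_k}e_R\to0\qquad(R\in A).
\end{equation}

\emph{Density.} Put $\mathcal K=\{y\in\A(x):|y|\le1,\ |y|\le2|x|/\delta\}$. We claim that $e_R\in\overline{\mathcal K}$ for all $R\in A$.

Let $\sigma$ be the shift on $\K^\I$. The product topology is given by the metric $\rho(a,b)=\sum_n2^{-|n|}\min\{1,|a_n-b_n|\}$. The points $\sigma^nx$, $n\in\I$, are pairwise distinct. Indeed, otherwise the orbit of $x$ would be finite, and then $B^{m_k}x=x$ for large $k$. For $0<r<\min\{1,\delta/2\}$ define
\[
y^{(r)}_n=\max\Big\{0,\ 1-\frac{\rho(\sigma^nx,\sigma^Rx)}{r}\Big\},\qquad n\in\I .
\]
If $y_n^{(r)}\neq0$, then $|x_n-x_R|<\delta/2$, so $|x_n|>\delta/2$. Thus $|y^{(r)}|\le2|x|/\delta$. Along any return sequence $(m_k')$ of $x$ we have $\sigma^{n+m'_k}x\to\sigma^nx$, so $y^{(r)}\in\mathcal K$ by Lemma \ref{lem:alg}(b). As $r\to0$, $y^{(r)}\to e_R$ coordinatewise, and hence in $X$ by Lemma \ref{lem:dom}. This proves the claim, and with it the density of $\A(x)$.

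\emph{A cyclic vector.} Let $(R_j)_{j\ge1}$ list each element of $A$ infinitely often. For $j=1,2,\dots$ we choose $\eta_j\in(0,2^{-j}]$, then $\mu_j\in\{m_k:k\ge1\}$, and then $y^j\in\mathcal K$. With $L_j=\eta_j^{-1}(I-B^{\mu_j})$, we require that
\begin{enumerate}
\item[i)] $\|\eta_jL_iz\|<2^{-j}$ for all $i<j$ and $z\in\mathcal K$;
\item[ii)] $\|L_j\sum_{i<j}\eta_iy^i\|<2^{-j}$ and $\|B^{\mu_j}e_{R_j}\|<2^{-j}$;
\item[iii)] $\|(I-B^{\mu_j})(y^j-e_{R_j})\|<2^{-j}$.
\end{enumerate}
The first choice is possible because $\mathcal K$ is bounded, by \eqref{eq:solid}. The second uses $\sum_{i<j}\eta_iy^i\in\A(x)$ and \eqref{eq:crit}, and the third uses the claim.

The series $y=\sum_j\eta_jy^j$ converges uniformly on $\I$, and its partial sums are dominated by $2|x|/\delta$. So it converges in $X$, and $y\in\A(x)$ by Lemma \ref{lem:alg}(b). Now
\[
L_jy-e_{R_j}=L_j\sum_{i<j}\eta_iy^i+(I-B^{\mu_j})(y^j-e_{R_j})-B^{\mu_j}e_{R_j}+\sum_{i>j}\eta_iL_jy^i
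\]
has $F$-norm at most $4\cdot2^{-j}$. Therefore the closed span of the orbit of $y$ contains every $e_R$, $R\in A$, and $y$ is cyclic.

Finally, applying powers of $B$ we see that \eqref{eq:crit} holds for all $R\in\I$. By the Hypercyclicity Criterion \cite[Theorem 3.12]{GP11}, $B$ is hypercyclic. Every nonzero polynomial in a hypercyclic operator has dense range \cite[Theorem 2.54]{GP11}. It follows that $P(B)y$ is cyclic for each polynomial $P\ne0$. As in \cite{CM,GLP}, the vectors $P(B)y$ form the required subspace.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Each of (2)--(5) implies (1), and (3) implies (2). If the vector $x$ in (1) is not periodic, then Proposition \ref{prop:dense} and Lemma \ref{lem:alg} give (3), (4), (5) and the last assertion, for any $\F$.

Suppose then that $B^dx=x$ and $x_r\neq0$. By \eqref{eq:solid}, $X$ contains the indicator of $(r+d\Z)\cap\I$. Adding $d$ consecutive shifts of it we get $\one_\I\in X$. Hence
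\[
x'=\sum_{j\ge1}2^{-j}\one_{2^j\Z\cap\I}
\]
belongs to $X$. It is not periodic, since it takes the value $1$ only at $0$. For $m\in2^J\N$ we have $|B^mx'-x'|\le2^{-J}\one_\I$. As $2^J\N\in\F$ for all $J$, the vector $x'$ is $\F$-recurrent, and we are in the previous case. \qed

\medskip
Some assumption on $\F$ is needed in the periodic case. For the family of cofinite sets, the $\F$-recurrent vectors are the fixed points of $B$, which form a space of dimension at most one.

\section{Frequently recurrent shifts that are not frequently hypercyclic}\label{sec:examples}

We first describe the idea. Let $n>m$ be two times at which an orbit in $c_0(\N_0,v)$ approaches prescribed vectors. Frequent recurrence forces $v_{n-m}$ to be small when the approximation at time $m$ is good. Frequent hypercyclicity also forces it to be small when the target at time $n$ is large. We choose $v$ as large as the first requirement allows. The second requirement will then restrict many decimal digits of $m$ at once, which is incompatible with a fixed positive density.

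The use of geometrically spaced blocks filled with arithmetic progressions follows the examples in \cite{BG07,BR15}. The additional ingredient is a digit restriction that varies from block to block.

\subsection{The sets of return times}
All intervals below consist of integers. Let $\dig_l(n)\in\{0,\dots,9\}$ be the coefficient of $10^l$ in the decimal expansion of $n\ge0$. Put
\[
b_q=10^{(q+1)^2}\quad(q\ge0),\qquad H_r=\{n\in\Z:b_r\mid 3n+1\}\quad(r\ge1).
\]
Then $H_{r+1}\subseteq H_r$, and $H_r=a_r+b_r\Z$ with $a_r=(b_r-1)/3$. Note that $a_r-2r\ge b_r/4$.

For $k\ge1$ consider the \emph{block} $J_k=[2\cdot10^k,3\cdot10^k)$. The \emph{type} of $k$ is the number $\tau(k)$ such that $2^{\tau(k)-1}$ is the largest power of $2$ dividing $k$. The \emph{stage} of $k$ is the number $i$ with $i^3\le k<(i+1)^3$. With this $i$, set
\[
\Delta(k)=\{i^3+1,\dots,i^3+\tau(k)\}\cup\Big\{i^3+\Big\lfloor\frac{k-i^3}{i}\Big\rfloor\Big\}.
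\]
For $q\ge1$, let $A_q$ be the set of those $n$ which lie in a block $J_k$ with $\tau(k)=q$ and satisfy
\begin{enumerate}
\item[(A1)] $b_q$ divides $n$;
\item[(A2)] $\dig_l(n)=0$ for all $l\in\Delta(k)$;
\item[(A3)] $\dist(n,H_r)>2r$ for all $r>q$.
\end{enumerate}
These sets are pairwise disjoint. Condition (A3) is needed only for part (2) of Theorem \ref{thm:examples}.

\begin{lemma}\label{lem:sets}
The sets $A_q$ have the following properties.
\begin{enumerate}
\item[(a)] $\ldens(A_q)>0$ for every $q$.
\item[(b)] If $A_p$ meets $J_k$, then $b_p\le10^k$. If $n\in A_p$ and $m\in A_q$ are distinct, then $|n-m|\ge\max\{b_p,b_q\}$.
\item[(c)] Let $1\le j\le i$. If $n\in A_p\cap J_k$ and $i^3+ji\le k<i^3+(j+1)i$, then $\dig_{i^3+j}(n)=0$, whatever $p$ is.
\item[(d)] If $m\in A_q$, $1\le j\le q$ and $m<10^{(i+1)^3}$, then $\dig_{i^3+j}(m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call $k$ good if $\tau(k)=q$, $k\ge(q+1)^2$ and $k\notin\Delta(k)$. If $k$ has type $q$ and stage $i\ge2$, then $k\in\Delta(k)$ forces $k-i^3\le q$. The integers of type $q$ form a progression of difference $2^q>q$. So among any two large consecutive terms of this progression, at least one is good.

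Let $k$ be good. On $J_k$, conditions (A1) and (A2) just ask that at most $(q+1)^2+q+1$ of the digits in positions $0,\dots,k-1$ vanish. Hence they hold for at least $10^{k-q-1}/b_q$ elements of $J_k$.

The nonnegative integers within distance $2r$ of $H_r$ form the intervals $tb_r+a_r+[-2r,2r]$, $t\ge0$. The interval of index $t$ starts at or after $(t+1)b_r/4$, so at most $12\cdot10^k/b_r$ of them meet $J_k$. The number of elements of $J_k$ violating (A3) is therefore at most
\[
12\cdot10^k\sum_{r>q}\frac{4r+1}{b_r}\le\frac{24(4q+5)\,10^{k-2q-3}}{b_q}\le\frac{10^{k-q-1}}{2b_q}.
\]
Thus $A_q$ contains a fixed proportion of $J_k$ for every good $k$. Since the good $k$ have bounded gaps, (a) follows.

(b) A power of $10$ dividing an element of $J_k$ is at most $10^k$. If $n$ and $m$ lie in the same block, then $p=q$ and $b_p\mid n-m$. If $n\in J_k$ and $m$ lies in an earlier block, then $n-m>10^k\ge\max\{b_p,b_q\}$.

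(c) Here $k$ has stage $i$ and $\lfloor(k-i^3)/i\rfloor=j$, so (A2) applies.

(d) Either $m<10^{i^3}$, or the block of $m$ has stage $i$ and (A2) applies.
\end{proof}

\subsection{The weights}
We carry out the construction for two sets $S$, both of the form
\begin{equation}\label{eq:S}
S=\{0\}\cup\bigcup_{q\ge1}(A_q+P_q),\qquad P_q\subseteq[0,q].
\end{equation}
The set $S_1$ is obtained by taking $P_q=[0,q]$. The set $S_2$ is obtained by taking $P_q=S_2\cap[0,q]$. This is a valid recursive definition, because whether $s\in S_2$ depends only on $S_2\cap[0,s)$. The self-similar set $S_2$ is modelled on the recurrent arithmetic thickening of \cite{CM}.

Let $S$ be either of these sets. By Lemma \ref{lem:sets}(b), the intervals $n+[0,p]$, with $p\ge1$ and $n\in A_p$, are pairwise disjoint. Define
\[
D_q=\{s-m:\ s\in S,\ m\in A_q,\ s>m+q\}\cup\{s\in S:s\ge b_q\}.
\]
Again by Lemma \ref{lem:sets}(b), every $d\in D_q$ satisfies $d\ge b_q$ and can be written as
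\begin{equation}\label{eq:rep}
d=n+l-m,\qquad n\in A_{p'},\quad0\le l\le p',\quad m\in A_q\cup\{0\},\quad m<n,
\end{equation}
for some $p'\ge1$. Now put $v_t=2^{-h(t)}$, where
\[
h(t)=\sup_{q\ge1}\max\{0,\,q-\dist(t,D_q)\}\quad(t\ge0),\qquad h(t)=-t\quad(t<0).
\]
Since $\min D_q\ge b_q$, the supremum is a maximum and $h(0)=0$. The function $h$ is integer-valued and $1$-Lipschitz, so $v_t/v_{t+1}\in\{\frac12,1,2\}$. Thus $B$ is bounded on $c_0(\N_0,v)$ and invertible on $c_0(\Z,v)$. By definition $h\ge q$ on $D_q$. In the other direction, for $t\ge0$ and $p\ge1$,
\begin{equation}\label{eq:level}
h(t)\ge p\quad\Longrightarrow\quad\dist(t,D_q)<q\ \text{ for some }q\ge p .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $|\lambda|\le1$, and let $u^q$ be supported in $P_q$ with $|u^q|\le1$. Then
\[
x=\lambda e_0+\sum_{q\ge1}\sum_{n\in A_q}\sum_{l\in P_q}u^q_l\,e_{n+l}
\]
belongs to $c_0(\I,v)$, and $\|B^mx-u^q\|\le2^{-q}$ for all $q\ge1$ and $m\in A_q$. This holds for $\I=\N_0$ and for $\I=\Z$.
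\end{lemma}

\begin{proof}
We have $|x|\le\one_S$, and $h(s)\ge q$ for all $s\in S$ with $s\ge b_q$. So $x\in c_0(\I,v)$.

Let $m\in A_q$. The vectors $B^mx$ and $u^q$ agree on $[0,q]$, so it suffices to show that $h(t)\ge q$ whenever $t\notin[0,q]$ and $m+t\in S$. If $t>q$, then $t\in D_q$. If $t<0$, there are two cases. Either $-t=m\ge b_q$, or $m+t=n+l$ with $n\in A_p$, $n<m$ and $0\le l\le p$. In the second case $-t\ge\max\{b_p,b_q\}-p\ge q$.
\end{proof}

\subsection{An obstruction to lower density}
For $p\ge2$ let
\[
\Omega_p=\{t\ge0:\dist(t,D_q)\le q+b_{p-1}\text{ for some }q\ge p\}.
\]
By \eqref{eq:level}, $\Omega_p$ contains every $t\ge0$ with $h(t)\ge p$. All three negative statements in Theorem \ref{thm:examples} come from the next result. It is essential that its bound does not depend on the density of $E$.

\begin{proposition}\label{prop:obst}
Let $p\ge2$ and $C,E\subseteq\N_0$, with $\ldens(E)>0$. Suppose that $n-c\in\Omega_p$ whenever $n\in E$, $c\in C$ and $2c\le n$. Then $\ldens(C)\le2^{1-p}$.
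\end{proposition}

\begin{proof}
Throughout the proof $p$ is fixed and $i>p$ is large. Put
\[
W=\bigcup_{q\ge p}\big(b_q\N+[-q-b_{p-1},\,2q+b_{p-1}]\big),
\]
and for $1\le j\le p$ put
\[
\Gamma_j=\big[10^{i^3+ji},10^{i^3+(j+1)i}\big),\qquad L_j=10^{i^3+j}.
\]

\emph{Step 1. If $t\in(\Omega_p\cap\Gamma_j)\setminus W$, then $\dist(t,10L_j\Z)<2L_j$.}

There are $q\ge p$ and $d\in D_q$ with $|t-d|\le q+b_{p-1}$. Write $d=n+l-m$ as in \eqref{eq:rep}, and let $J_k$ be the block of $n$. If $m\in J_k$, then $p'=q$ and $n-m\in b_q\N$, which gives $t\in W$. Hence $m\notin J_k$, and so $0\le m<3\cdot10^{k-1}$.

We have $b_{p'}\le10^k$. Also $b_q\le d<10^{k+1}$, so $b_q\le10^k$. It follows that $p',q\le k$, that $k\ge4$, and that $b_{p-1}\le10^{k-3}$. Therefore
\[
t=n-m+f,\qquad|f|\le2k+b_{p-1}\le10^{k-1}.
\]
This implies $10^k\le t<10^{k+1}$. As $t\in\Gamma_j$, we get $i^3+ji\le k<i^3+(j+1)i$. In particular $k<(i+1)^3$, and $|f|\le2(i+1)^3+b_{p-1}\le L_j$ because $i$ is large.

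Since $j\le p\le q$, parts (c) and (d) of Lemma \ref{lem:sets} show that $\dig_{i^3+j}(n)=\dig_{i^3+j}(m)=0$; for $m=0$ this is trivial. In other words, $n$ and $m$ belong to $10L_j\Z+[0,L_j)$. Step 1 follows.

\emph{Step 2. An interval $Q\subseteq[0,10^{(i+1)^3})$ with $T$ elements contains at most $10^{-2p}T+O(i^6)$ elements of $W$, with a constant depending only on $p$.}

The set of index $q$ in the definition of $W$ lies above $b_q/2$, so it misses $Q$ if $q>(i+1)^3$. It is contained in $3q+1+2b_{p-1}\le3b_{q-1}$ residue classes modulo $b_q$. Since $b_q/b_{q-1}=10^{2q+1}$, we obtain
\[
\#(W\cap Q)\le\sum_{q=p}^{(i+1)^3}(3q+1+2b_{p-1})\Big(\frac T{b_q}+1\Big)\le3T\sum_{q\ge p}10^{-2q-1}+O(i^6),
\]
and $3\sum_{q\ge p}10^{-2q-1}\le10^{-2p}$.

\emph{Step 3. Counting the elements of $C$.}

As $\ldens(E)>0$, there is $g$ such that $E$ meets $[10^k,10^{k+g})$ for all large $k$. So for all large $i$ we can pick
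\[
n_j\in E\cap\big[10^{i^3+ji+1},10^{i^3+(j+1)i}\big),\qquad1\le j\le p .
\]
Let $T=10^{i^3+p+1}$. Then $n_j\ge10T$, so $n_j-[0,T)\subseteq\Gamma_j$, and $n_j-c\in\Omega_p$ for all $c\in C\cap[0,T)$.

By Step 2, at most $p\,10^{-2p}T+O(i^6)$ of these $c$ satisfy $n_j-c\in W$ for some $j$. By Step 1, each of the others satisfies
\[
c\in n_j+10L_j\Z+(-2L_j,2L_j)\qquad\text{for every }j=1,\dots,p.
\]
The $j$-th condition confines $\dig_{i^3+j}(c)$ to a set of at most five values, which depends only on $n_j$. These are $p$ different digits of a number in $[0,T)$, so at most $2^{-p}T$ numbers meet all the conditions. Altogether
\[
\frac{\#(C\cap[0,T))}{T}\le2^{-p}+p\,10^{-2p}+O\big(i^6\,10^{-i^3}\big).
\]
Letting $i\to\infty$ we conclude that $\ldens(C)\le2^{1-p}$.
\end{proof}

\subsection{The two unilateral examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
Take $S=S_1$. Choose vectors $u^q\in\mathfrak B_1$, supported in $[0,q]$, which run through a dense subset of $\mathfrak B_1$ and take each of their values infinitely often. By Lemmas \ref{lem:sets}(a) and \ref{lem:approx}, the corresponding vector $x$ with $\lambda=0$ is frequently hypercyclic for $\mathfrak B_1$. It is nonzero and belongs to $\mathfrak B_1$, so it is frequently recurrent. By Theorem \ref{thm:main}, so is $B$.

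Suppose that $y$ is a frequently hypercyclic vector. Then
\[
C=\{c:\|B^cy\|<1\}\quad\text{and}\quad E_p=\{n:|y_n|>2^p\}
\]
have positive lower density, for every $p\ge2$. If $c\in C$, $n\in E_p$ and $2c\le n$, then $v_{n-c}|y_n|\le\|B^cy\|<1$. Hence $h(n-c)>p$ and $n-c\in\Omega_p$. Proposition \ref{prop:obst} gives $\ldens(C)\le2^{1-p}$ for all $p\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Take $S=S_2$, $\lambda=1$ and $u^q=\one_{S\cap[0,q]}$ in Lemma \ref{lem:approx}. Then $x=\one_S$ and $u^q\to x$. So $x$ is frequently recurrent, and Theorem \ref{thm:main} shows that $B$ is too.

We claim that $\dist(s,H_r)>r$ for all $s\in S$ and $r\ge1$. This is clear for $s=0$, and we argue by induction on $s$. Let $s=n+l$ with $n\in A_q$ and $l\in S\cap[0,q]$. If $r\le q$, then $b_r\mid n$, so $\dist(s,H_r)=\dist(l,H_r)>r$. If $r>q$, then (A3) gives $\dist(s,H_r)>2r-q>r$. This proves the claim. Since $D_q\subseteq S+b_q\Z$ and $H_q$ is $b_q$-periodic, it follows that
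\begin{equation}\label{eq:holes}
\dist(D_q,H_q)>q\qquad(q\ge1).
\end{equation}

Suppose that $y$ is frequently hypercyclic for $\mathfrak B_1$, and let $p\ge2$. Both $0$ and $\frac12\one_{[0,b_{p-1})}$ belong to $\mathfrak B_1$. Hence
\[
C=\{c:\|B^cy\|<\tfrac14\}\quad\text{and}\quad E_p=\{n:|y_{n+l}|>\tfrac14\text{ for all }0\le l<b_{p-1}\}
\]
have positive lower density. Let $c\in C$ and $n\in E_p$ with $2c\le n$. Choose $l\in[0,b_{p-1})$ so that $t=n-c+l$ lies in $H_{p-1}$. From $v_t|y_{n+l}|\le\|B^cy\|<\frac14$ we get $h(t)\ge1$. By \eqref{eq:level}, $\dist(t,D_q)<q$ for some $q\ge1$.

If $q\le p-1$, then $t\in H_q$, which contradicts \eqref{eq:holes}. So $q\ge p$, and $n-c\in\Omega_p$. Once more Proposition \ref{prop:obst} gives $\ldens(C)\le2^{1-p}$ for all $p\ge2$, which is impossible.
\end{proof}

\section{Bilateral shifts and their inverses}\label{sec:bilateral}

\subsection{Frequent recurrence does not pass to the inverse}

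\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
Use the weight associated with $S_2$, now on $\Z$. As in the preceding proof, Lemma \ref{lem:approx} shows that $\one_{S_2}$ is frequently recurrent. So $B$ is frequently recurrent on $c_0(\Z,v)$, by Theorem \ref{thm:main}.

Suppose that $y\ne0$ is frequently recurrent for $B^{-1}$. Replacing $y$ by a multiple of some $B^ry$, we may assume that $y_0=2$. Since $(B^{-n}y)_t=y_{t-n}$, the set $C=\{c\ge0:|y_{-c}|>1\}$ has positive lower density. Given $p\ge2$, choose $K$ such that $v_t|y_t|<2^{-p-1}$ for $t\ge K$. The set
\[
E=\{n\ge2K:\|B^{-n}y-y\|<2^{-p-1}\}
\]
also has positive lower density. If $n\in E$, $c\in C$ and $2c\le n$, then $t=n-c\ge K$, and
\[
v_t\le v_t|y_{t-n}|\le\|B^{-n}y-y\|+v_t|y_t|<2^{-p}.
\]
Hence $t\in\Omega_p$. By Proposition \ref{prop:obst}, $\ldens(C)\le2^{1-p}$ for all $p\ge2$, a contradiction.
\end{proof}

\subsection{A characterization of frequent hypercyclicity}
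From now on $v$ is any positive sequence for which $B$ is an invertible operator on $X=c_0(\Z,v)$. Normalize $v_0=1$, and fix $\Lambda\ge2$ such that $\Lambda^{-1}\le v_{t+1}/v_t\le\Lambda$ for all $t$. Write $\bar v_t=\max\{v_t,v_{-t}\}$. We consider the following condition:
\begin{enumerate}
\item[$(*)$] There are pairwise disjoint sets $A_p\subseteq\N$, $p\ge1$, of positive lower density such that $v_{n-m}\le\Lambda^{-4\max\{p,q\}}$ for all distinct $n\in A_p$ and $m\in A_q$.
\end{enumerate}
Exchanging $n$ and $m$, we see that the same bound holds for $\bar v_{n-m}$.

The characterizations of frequent hypercyclicity in \cite[Theorem 12]{BR15} and \cite{GE19} consist of a condition of this kind, together with the requirement that $v_n\to0$ along each $A_p$. Only the latter is not symmetric under $t\mapsto-t$. We show that it can be dropped. The argument adapts the classical proof that the difference set of a set of positive density has bounded gaps (see \cite{Fur81}).

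\begin{lemma}\label{lem:null}
Let the sets $A_p$ satisfy $(*)$. After removing a set of density zero from each of them, we have $\bar v_n\le\Lambda^{-4p}$ on $A_p$, and $\bar v_n\to0$ as $n\to\infty$ in $A_p$.
\end{lemma}

\begin{proof}
Fix $p$ and $\eta>0$. We first show that $Z=\{z\in A_p:\bar v_z>\eta\}$ has density zero. Choose $m_r\in A_r$ for each $r$, and $r_0>p$ with $\Lambda^{-3r_0}\le\eta$. Put
\[
\Theta=\bigcup_{r\ge r_0}[m_r,m_r+r].
\]
Suppose that $z\in Z$ and that $z'=z+m_r+j\in A_p$, where $r\ge r_0$ and $0\le j\le r$. Then $z'\ne m_r$ and $z=(z'-m_r)-j$. Hence
\[
\bar v_z\le\Lambda^{r}\,\bar v_{z'-m_r}\le\Lambda^{-3r}\le\eta,
\]
which is absurd. Thus $Z+\Theta$ is disjoint from $Z$.

Since $\Theta$ contains arbitrarily long intervals, we can choose inductively $t_1<t_2<\cdots$ with $t_b-t_a\in\Theta$ whenever $a<b$. The translates $Z+t_a$ are then pairwise disjoint. Considering the first $N$ of them, we see that the upper density of $Z$ is at most $1/N$, for every $N$.

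Let $Z_l$ be the set obtained for $\eta=1/l$. These sets increase with $l$. Choose $N_1<N_2<\cdots$ such that $\#(Z_l\cap[0,N])\le N/l$ for all $N\ge N_l$. Then $\bigcup_l\big(Z_l\cap[N_l,N_{l+1})\big)$ has density zero, and $\bar v_n\to0$ along its complement in $A_p$. Deleting finitely many more elements gives the bound $\Lambda^{-4p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Clearly (4) implies (1) and (2). It also implies (3), because the orbit of a frequently hypercyclic vector is a dense set of frequently recurrent vectors. We show that each of (1), (2) and (3) implies $(*)$, and that $(*)$ implies (4). The first and the last steps follow the arguments of \cite{BR15,GE19}.

$(1)\Rightarrow(*)$. Let $y$ be frequently hypercyclic, and put
\[
A_p=\{n\in\N:\|B^ny-2\Lambda^{4p}e_0\|<\Lambda^{-4p}\}.
\]
For $n\in A_p$ we have $|y_n-2\Lambda^{4p}|<1$. So the sets are pairwise disjoint, and $|y_n|\ge\Lambda^{4p}$. If $m\in A_q$ and $m\neq n$, then $v_{n-m}|y_n|<\Lambda^{-4q}$, and $(*)$ follows.

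$(2)\Rightarrow(*)$. The reflection $t\mapsto-t$ conjugates $B^{-1}$ to the backward shift on $c_0(\Z,(v_{-t})_t)$. Condition $(*)$ is invariant under this change of weight.

$(3)\Rightarrow(*)$. Take a frequently recurrent vector $(x,y)$ with $|x_0|,|y_0|>2$, and let $\varepsilon_p=\Lambda^{-4p}/2$. Choose $k_p$ so that $v_t|x_t|<\varepsilon_p$ and $v_t|y_t|<\varepsilon_p$ for $|t|\ge k_p$. Apply Lemma \ref{lem:sep} to
\[
A_p'=\{n\in\N:\|B^nx-x\|<\varepsilon_p,\ \|B^{-n}y-y\|<\varepsilon_p\}.
\]
Let $n\in A_p$ and $m\in A_q$ be distinct, and put $t=n-m$. Then $|x_n|>1$, $|y_{-m}|>1$ and $|t|>k_p+k_q$. Since $x_n=(B^mx)_t$ and $y_{-m}=(B^{-n}y)_t$, we get
\[
v_t\le\|B^mx-x\|+v_t|x_t|<2\varepsilon_q,\qquad v_t\le\|B^{-n}y-y\|+v_t|y_t|<2\varepsilon_p .
\]
This is $(*)$.

$(*)\Rightarrow(4)$. We may assume that the conclusion of Lemma \ref{lem:null} holds. As $v_t\ge\Lambda^{-|t|}$, condition $(*)$ gives $|n-m|\ge4\max\{p,q\}$ for distinct $n\in A_p$ and $m\in A_q$. So the intervals $n+[-p,p]$, with $p\ge1$ and $n\in A_p$, are pairwise disjoint.

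Let $(x^p,y^p)_{p\ge1}$ be dense in $X\times X$, with $x^p$ and $y^p$ supported in $[-p,p]$ and with coordinates bounded by $p$. Then
\begin{equation}\label{eq:patch}
\|B^tx^p\|,\ \|B^ty^p\|\le p\Lambda^p\,\bar v_t\qquad(t\in\Z).
\end{equation}
Define
\[
x=\sum_{p\ge1}\sum_{n\in A_p}B^{-n}x^p,\qquad y=\sum_{p\ge1}\sum_{n\in A_p}B^{n}y^p .
\]
In each series the terms have disjoint supports. By \eqref{eq:patch} and Lemma \ref{lem:null}, only finitely many terms have norm above any given $\varepsilon>0$. So both series converge in $X$.

Let $m\in A_q$. The vector $B^mx-x^q$ is the sum of the disjointly supported vectors $B^{m-n}x^p$, over $p\ge1$ and $n\in A_p\setminus\{m\}$. By \eqref{eq:patch} and $(*)$,
\[
\|B^mx-x^q\|\le\sup_{p\ge1}\,p\Lambda^{p-4\max\{p,q\}}\le\Lambda^{-2q}.
\]
In the same way $\|B^{-m}y-y^q\|\le\Lambda^{-2q}$. Since every tail of $(x^q,y^q)_q$ is dense, $(x,y)$ is frequently hypercyclic for $B\times B^{-1}$.
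\end{proof}

\section{Final remarks}

Unconditionality cannot be omitted from Theorem \ref{thm:main}. We adapt an example used for chaos in \cite{GE00}. Let $X$ consist of the sequences $(x_n)_{n\ge0}$ with $x_n/(n+1)\to0$ and
\[
\|x\|=\sup_n\frac{|x_n|}{n+1}+\sum_n\frac{|x_{n+1}-x_n|}{n+1}<\infty .
\]
Then $(e_n)$ is a basis, $B$ is bounded, and the constant sequences are fixed points. A nonconstant frequently recurrent vector would have $|x_{n+1}-x_n|$ bounded below on a set of positive lower density, so its norm would be infinite. Thus the constants are the only frequently recurrent vectors.

The third question of \cite[Section 4]{CM}, on invariant measures, has been answered by Zhao \cite{Zh26}. Our examples do not address the part of \cite[Question 2.13]{BGLP22} that concerns chaotic operators, since a chaotic shift on a space with unconditional basis is frequently hypercyclic.

By Theorem \ref{thm:examples}, the theorem of Chan and Seceleanu has no literal analogue for lower density. We do not know whether the following weaker analogue holds.

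\medskip
\noindent\textbf{Question.} Suppose that there are $x$ and $z\neq0$ such that $N_B(x,U)$ has positive lower density for every neighbourhood $U$ of $z$. Must $B$ be frequently recurrent?

\end{document}
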